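\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pr}{pr}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\GB}{\mathrm{GB}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\FF}{\mathcal F}
\newcommand{\SSS}{\mathcal S}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cone}{{\downarrow}}

\theoremstyle{definition}
\newtheorem{fact}{Fact}
\newtheorem{lemma}[fact]{Lemma}
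\newtheorem{theorem}[fact]{Theorem}
\newtheorem{corollary}[fact]{Corollary}
\newtheorem{claim}[fact]{Claim}
\newtheorem{observation}[fact]{Observation}
\newtheorem{question}[fact]{Question}
\newtheorem{definition}[fact]{Definition}

\title[An Exact Preservation Theorem]{An Exact Preservation Theorem for Class Symmetric Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holy, Palmer and Schilhan proved that a combinatorially pretame and stratified class symmetric system is pretame, that is, it admits forcing relations and preserves G\"odel-Bernays set theory without the powerset axiom. We prove the converse up to a change of presentation: over a countable transitive model, every pretame system has exactly the same extensions, including their classes, as a combinatorially pretame and stratified one. We also show that no $\Pi^1_1$ condition on the given system characterizes pretameness, and that the underlying class forcing cannot in general be made pretame.
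\end{abstract}

\maketitle

\section{Introduction and Basic Definitions}

Let $\GB$ be G\"odel-Bernays set theory without choice, formulated with Separation and Collection, and let $\GB^-$ be $\GB$ without the powerset axiom. By work of Stanley, a class forcing preserves $\GB^-$ over a countable transitive model of $\GB$ exactly when it is pretame (see \cite{friedman,hks}). For class symmetric systems, only a sufficient condition has been available. Matthews \cite{matthews} showed that pretameness of the underlying forcing is not enough. Holy, Palmer and Schilhan \cite[Theorem 32]{hps} then proved that every \emph{combinatorially pretame} and \emph{stratified} system admits forcing relations and preserves $\GB^-$. They call systems with the latter two properties \emph{pretame}, and they observe that a pretame system can fail either of their hypotheses.

We show that such a failure is always a feature of the presentation, and never of the models that the system produces. This turns their theorem into an equivalence.

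\begin{theorem}\label{thm:main}
Let $\SSS$ be a class symmetric system in a countable transitive model $\MM$ of $\GB$. The following are equivalent.
\begin{enumerate}
\item $\SSS$ is pretame.
\item $\SSS$ admits forcing relations and is weakly equivalent to a system $\SSS^*$ in $\MM$ that is combinatorially pretame and stratified.
\end{enumerate}
If $\SSS$ is tame, then so is $\SSS^*$.
\end{theorem}

No form of choice is assumed in $\MM$. The last sentence answers \cite[Question 41]{hps} positively. The equivalence provides, up to weak equivalence, the combinatorial characterization asked for in \cite[Question 38]{hps}.

Sections \ref{sec:forcing}--\ref{sec:same} contain the proof. Sections \ref{sec:norel} and \ref{sec:clubs} show, under mild consistency assumptions, that the theorem is sharp in three respects.
\begin{itemize}
\item The clause on forcing relations cannot be removed from (2).
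\item No $\Pi^1_1$ condition on $\SSS$ itself is equivalent to pretameness. Combinatorial pretameness, stratification, and pretameness of class forcing are all $\Pi^1_1$.
\item One cannot require the forcing underlying $\SSS^*$ to be pretame, even if $\SSS$ is tame. This answers \cite[Question 40]{hps} negatively.
\end{itemize}

\bigskip

We use the framework of \cite{hps}. Throughout, $\MM=\tup{M,\in,\CC}$ is a countable transitive model of $\GB$ in an ambient universe of $\ZFC$. Unless we say otherwise, sets, classes and the ranks $V_\beta$ are those of $\MM$.

A \emph{class symmetric system} $\SSS=\tup{\PP,\GG,\FF}$ consists of a class preorder $\PP=\tup{P,\le}$ with a weakest element $\mathsf 1$, a group $\GG$ of automorphisms $\pi_d$ of $\PP$ parametrized by sets $d$, and a normal filter $\FF$ of subgroups of $\GG$ with a base that is parametrized by sets and contains $\GG$. We call the members of this base \emph{base groups}. An \emph{$\SSS$-name} is a hereditarily symmetric set or class $\PP$-name, and $\HS$ is the class of set-size $\SSS$-names. A filter $G$ is \emph{$\SSS$-generic} if it meets every dense class whose setwise stabilizer is in $\FF$. The values of the set and class $\SSS$-names under $G$ are the sets and classes of the \emph{$\SSS$-extension} $\MM[G]_\SSS$.

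\begin{definition}[\cite{hps}]
Let $\SSS$ be a class symmetric system.
\begin{itemize}
\item $\SSS$ \emph{admits forcing relations} if some class satisfies the usual recursive clauses for forcing atomic formulas about names in $\HS$.
\item $\SSS$ is \emph{pretame} if it admits forcing relations and forces $\GB^-$. It is \emph{tame} if it also forces the powerset axiom.
\item A sequence $\tup{D_i\mid i\in I}$ of subclasses of $P$ is \emph{symmetric} if $I\subseteq\HS$ and there is $K\in\FF$ such that $\pi i\in I$ and $\pi[D_i]=D_{\pi i}$ for all $\pi\in K$ and $i\in I$.
\item $\SSS$ is \emph{combinatorially pretame} if for every symmetric sequence of dense classes $D_i$ indexed by a set $I$, densely many $q\in P$ have a set $\tup{d_i\mid i\in I}$ with each $d_i\subseteq D_i$ predense below $q$.
\item $\SSS$ is \emph{stratified} if every set of conditions is contained in a set of conditions whose setwise stabilizer is in $\FF$.
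\item Two systems in $\MM$ are \emph{weakly equivalent} if they have the same extensions.
\end{itemize}
\end{definition}

\begin{fact}\label{fact:hps}
\begin{enumerate}
\item Combinatorially pretame stratified systems are pretame \cite[Theorem 32]{hps}.
\item Suppose that $\SSS$ admits forcing relations. Then for each first-order formula with fixed class names, the forcing relation is a class that satisfies the symmetry lemma and the truth lemma, and $p$ forces the formula iff it holds in $\MM[G]_\SSS$ for all $\SSS$-generic $G\ni p$. Moreover, $\SSS$ is pretame iff all its extensions satisfy $\GB^-$ \cite[Theorems 14 and 23, Lemmas 16 and 29, Corollary 24]{hps}.
\item Under second-order class comprehension, every system admits forcing relations \cite[Lemma 8]{hps}.
\end{enumerate}
\end{fact}

The next lemma lets us restrict attention to fully generic filters. For set-sized systems it is due to Karagila and Schilhan \cite{ks}.

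\begin{lemma}\label{lem:generic}
For any system $\SSS$ and any $\SSS$-generic $G$, there is a $\PP$-generic $G'$ with $\MM[G']_\SSS=\MM[G]_\SSS$.
\end{lemma}

\begin{proof}
Externally, enumerate the open dense classes as $D_n$, the base groups as $H_n$, and the elements of $G$ as $r_n$. We construct decreasing conditions $p_n$, decreasing base groups $K_n$, and $\pi_n\in\GG$ with $\pi_np_n\in G$, starting from $\mathsf 1$, $\GG$ and $\id$.

The open class $E=\{\pi_n\sigma q\mid\sigma\in K_n,\ q\in D_n,\ q\le p_n\}$ is dense below $\pi_np_n$ and invariant under $\pi_nK_n\pi_n^{-1}$. Together with the conditions that have no extension in $E$, it forms a symmetric dense class. Hence $G$ contains some $\pi_n\sigma q\in E$. Put $\pi_{n+1}=\pi_n\sigma$, choose $p_{n+1}\le q$ such that $\pi_{n+1}p_{n+1}\in G$ extends $r_0,\dots,r_n$, and choose
\[K_{n+1}\subseteq K_n\cap H_n\cap\pi_{n+1}^{-1}H_n\pi_{n+1}.\]
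The $p_n$ generate a $\PP$-generic filter $G'$.

We have $\pi_m\in\pi_nK_n$ for $m\ge n$. So if $H_n$ fixes an $\SSS$-name $\dot X$, then both $\pi_m\dot X$ and $\pi_m^{-1}\dot X$ are constant for $m>n$. Taking the eventual value of $\pi_m\dot X$ therefore defines a permutation $j$ of the $\SSS$-names. If $\tup{\dot y,p}\in\dot X$ and $p\in G'$, then $\tup{j\dot y,\pi_mp}\in j\dot X$ and $\pi_mp\in G$ for large $m$. If $\tup{j\dot y,r}\in j\dot X$ and $r\in G$, then $\tup{\dot y,\pi_m^{-1}r}\in\dot X$ and $\pi_m^{-1}r\in G'$ for large $m$. By induction, $\dot X^{G'}=(j\dot X)^G$.
\end{proof}

\section{The New Forcing}\label{sec:forcing}

Until the end of Section \ref{sec:same}, fix a pretame system $\SSS=\tup{\PP,\GG,\FF}$ with forcing relations $\Vdash$. In this section, we define the forcing $\PP^*$ underlying $\SSS^*$ (Definition \ref{def:B}) and describe its generic filters (Lemma \ref{lem:branch}).

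The forcing adds a $\PP$-generic $G$ and a generic enumeration $F$ of the sets of $\MM[G]_\SSS$ by natural numbers. The use of generic enumerations to re-present a symmetric extension goes back to Grigorieff \cite{grigorieff}. Here both $G$ and $F$ are read off a branch through a tree of height $\omega$. Beyond some node of the branch, a given set of conditions sees only the part of $F$ that enumerates one set of $\MM[G]_\SSS$. This will let us convert Collection in $\MM[G]_\SSS$ into combinatorial pretameness.

\medskip

We call natural numbers \emph{variables}. Let $\Gamma$ be the group of finitary permutations of $\omega$, and for finite $e\subseteq\omega$ let $\fix(e)\le\Gamma$ be the pointwise stabilizer of $e$. A \emph{statement} is a finite Boolean combination $\rho$ of $\Sigma_1$-formulas with free variables from $\omega$ and parameters from $M$. We obtain $\gamma\rho$ by replacing each free variable $v$ by $\gamma v$.

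Let $N$ be the collection of sets of an $\SSS$-extension. Then $N\supseteq M$ is a transitive model of $\ZF^-$, so satisfaction of statements is definable in $N$. An \emph{assignment} is a function $h$ from a subset of $\omega$ to such an $N$. For $w\in N$, put
\[h^w(v)=\begin{cases}h(v)&\text{if }h(v)\in w,\\ w&\text{otherwise.}\end{cases}\]
For finite $e\subseteq\dom h$, let $w_e(h)$ be the least transitive set that has each $h(v)$, $v\in e$, as an element. Write $h\sim_eh'$ if $h^w=h'^w$ for $w=w_e(h)$. This implies $h\res e=h'\res e$, so $\sim_e$ is an equivalence relation. Note that
\begin{equation}\label{eq:sim}
\text{if }h\sim_eh'\text{ and }h[e']\subseteq w_e(h),\text{ then }h\sim_{e'}h'.
\end{equation}

\begin{definition}
A statement is \emph{$e$-guarded} if, in every $\SSS$-extension, any two total assignments $h\sim_eh'$ give it the same truth value.
\end{definition}

Likewise, ``$\rho$ implies \dots'' refers to all total assignments in all $\SSS$-extensions. Only finitely many variables matter, so these notions are definable in $\MM$ from $\Vdash$. The $e$-guarded statements are closed under Boolean combinations, and by \eqref{eq:sim} they remain guarded if $e$ is enlarged.

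Let $Q$ be the class of pairs $(p,f)$ where $p\in P$ and $f$ is a finite partial function from $\omega$ to $\HS$. Define $\QQ$ by letting $(p',f')\le(p,f)$ if $p'\le p$, $\dom f'\supseteq\dom f$, and $p'\Vdash f'(v)=f(v)$ for all $v\in\dom f$. The groups $\GG$ and $\Gamma$ have commuting actions on $\QQ$, given by
\[\pi(p,f)=(\pi p,\pi\circ f),\qquad\gamma(p,f)=(p,f\circ\gamma^{-1}).\]
Let $f^\bullet\in\HS$ be the canonical name for the assignment $f^G\colon v\mapsto f(v)^G$. For a statement $\rho$, let $\|\rho\|$ be the class of $(p,f)$ such that $\dom f$ contains the free variables of $\rho$ and $p$ forces that $f^\bullet$ satisfies $\rho$. This class is open and $\GG$-invariant.

A \emph{region} is a nonempty subclass of $Q$ that is obtained from classes $\|\rho\|$ and cones $\cone q=\{q'\mid q'\le q\}$ by finitely many applications of the operations
\[t\cap t',\qquad\pi t\quad(\pi\in\GG),\qquad Ht=\bigcup_{\pi\in H}\pi t\quad(H\text{ a base group}).\]
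Membership in the value of such a term is first-order, uniformly in the term, because it is witnessed by an assignment of conditions to the nodes of the parse tree. We code a region by the set of its terms of least rank, and so treat regions as sets. Regions are open, $\Gamma$ permutes them, and each is fixed by some $\fix(e)$. For open classes, write $t\approx t'$ if $t\cap t'$ is dense in both. This equivalence relation is preserved by intersecting with an open class. We will often use that
\begin{equation}\label{eq:frob}
H(t\cap t')=Ht\cap t'\quad\text{whenever $t'$ is $H$-invariant.}
\end{equation}

\begin{definition}
\begin{itemize}
\item A \emph{label} is a pair $(t,e)$, where $t$ is a region and $e\subseteq\omega$ is finite.
\item A \emph{letter} is a pair $\tup{\vec\lambda,d}$, where $\vec\lambda$ is a nonempty finite sequence of labels and the \emph{tag} $d$ is any set. The label of the letter is the last entry of $\vec\lambda$.
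\item A \emph{node} is a finite sequence of letters whose labels $(t_k,e_k)$ satisfy $t_{k+1}\subseteq t_k$ and $e_{k+1}\supseteq e_k$. The tree of nodes is $T$.
\item $\lambda(x)=(t(x),e(x))$ is the label of the last letter of $x$, and $\lambda(\emptyset)=(Q,\emptyset)$.
\end{itemize}
\end{definition}

Put $\pi(t,e)=(\pi t,e)$ and $\gamma(t,e)=(\gamma t,\gamma[e])$. These actions extend to letters and sequences of letters, leaving tags unchanged. Each node is fixed by some $\fix(e)$.

A \emph{generic branch} is an infinite branch $z$ through $T$ that meets every dense class of nodes. It determines
\[J_z=\{q\in Q\mid t(x)\subseteq\cone q\text{ for some }x\subseteq z\},\]
\[G_z=\{p\mid(p,\emptyset)\in J_z\},\qquad F_z=\bigcup\{f^{G_z}\mid(p,f)\in J_z\}.\]
Let $\NN_z=\MM[G_z]_\SSS$, and let $N_z$ be its collection of sets.

\begin{lemma}\label{lem:branch}
Let $z$ be a generic branch.
\begin{enumerate}
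\item $J_z$ is $\QQ$-generic, and it meets an open class $t$ iff $t(x)\subseteq t$ for some $x\subseteq z$.
\item $G_z$ is $\PP$-generic, $F_z\colon\omega\to N_z$, and $(p,f)\in J_z$ iff $p\in G_z$ and $f^{G_z}\subseteq F_z$.
\item For $w\in N_z$, the function $F_z^w$ is generic over $N_z$ for the forcing of finite partial functions from $\omega$ to $w\cup\{w\}$. In particular, $F_z$ takes each value in $N_z$ infinitely often.
\end{enumerate}
Moreover, every $\PP$-generic filter is of the form $G_z$.
\end{lemma}

\begin{proof}
For any $q\in t(x)$, we can extend $x$ by a letter with region $\cone q$. This gives (1), and (2) follows by the truth lemma. If $p_0\in G_z$ forces that $\dot D$ is dense in the forcing from (3) for $\dot w$, then the conditions $(p,f)$ with $p\Vdash(f^\bullet)^{\dot w}\in\dot D$ are dense below $(p_0,\emptyset)$. This gives (3).

Now let $G$ be $\PP$-generic. Suppose that $t(x)$ contains some $(p,f)$ with $p\in G$, and let $D\subseteq T$ be dense. The class of $p'$ for which some $x'\supseteq x$ in $D$ has a pair $(p',f')$ in $t(x')$ is dense below $p$, so it meets $G$. We can therefore build a generic branch $z$ all of whose regions contain a pair with first coordinate in $G$. Then $G_z\subseteq G$, and equality follows since both filters are generic.
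\end{proof}

Let $[x,\rho]$ be the regular open subclass of $T$ generated by $\{y\supseteq x\mid t(y)\subseteq\|\rho\|\}$, and let $[x]=[x,\top]$, the class of extensions of $x$. For a regular open class $c$, write $z\in c$ if $z$ meets $c$. Then
\[z\in[x,\rho]\iff x\subseteq z\text{ and $F_z$ satisfies $\rho$ in $N_z$.}\]
A regular open class is determined by its generic branches, and the Boolean operations correspond to the set operations on these branches.

\begin{definition}\label{def:B}
$\BB$ is the Boolean algebra of regular open classes generated by all $[x,\rho]$ such that $\rho$ is $e(x)$-guarded. $\PP^*$ is the forcing of its nonzero elements.
\end{definition}

A node belongs to a Boolean combination of generators iff each of its extensions that decides all these generators makes the combination true. So membership is again uniformly first-order, and coding elements by their terms of least rank makes $\BB$ a class. The map $x\mapsto[x]$ is a dense embedding. Hence $\PP^*$-generic filters correspond to generic branches, and we write $\dot X^z$ for the value of a $\PP^*$-name.

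\begin{lemma}\label{lem:exit}
If $b\subseteq\BB$ is a set, then densely many nodes $x$ have the following property: for each $c\in b$, there is an $e(x)$-guarded $\rho$ with $c\wedge[x]=[x,\rho]$.
\end{lemma}

\begin{proof}
Let $V_\beta$ contain a term for each element of $b$, and let $x$ be any node whose last tag is $\beta$. Suppose that $[y,\alpha]$ is a generator in one of these terms. Then $x\not\subseteq y$. So either $[y,\alpha]\wedge[x]=0$, or $y\subseteq x$. In the latter case $[y,\alpha]\wedge[x]=[x,\alpha]$ and $\alpha$ is $e(x)$-guarded. Now take Boolean combinations.
\end{proof}

\section{The Group and the Filter}\label{sec:group}

In this section, we complete the definition of $\SSS^*$ (Definition \ref{def:Sstar}), and show that the groups in its filter contain many automorphisms (Lemmas \ref{lem:large} and \ref{lem:transport}).

Our automorphisms resemble the prefix replacements of the Higman-Thompson groups. However, we need to exchange nodes whose regions are not conjugate and only have the same saturation under a base group $H$. We do so with a delay. Along a generic branch, the map agrees with an element of $H$ only from some point on.

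Call $\tup{s,s',H,\rho}$ \emph{admissible} if $s,s'$ are nodes, $H$ is a base group, $\rho$ is both $e(s)$-guarded and $e(s')$-guarded, $\rho$ implies $w_{e(s)}=w_{e(s')}$, and
\[Ht(s)\cap\|\rho\|\approx Ht(s')\cap\|\rho\|\ne\emptyset.\]
Let $T_s^\rho$ be the tree of nodes $y\supseteq s$ with $t(y)\cap\|\rho\|\ne\emptyset$.

\begin{lemma}\label{lem:iso}
For admissible $\tup{s,s',H,\rho}$, there are a tree isomorphism $g\colon T_s^\rho\to T_{s'}^\rho$ and a class $O\subseteq T_s^\rho$ such that:
\begin{enumerate}
\item $e(y)\cup e(s')=e(gy)\cup e(s)$ for all $y\in T_s^\rho$.
\item $O$ is open in $T$ and dense in $T_s^\rho$.
\item For $y\in O$, we have $t(y)\subseteq\|\rho\|$, and there is $\pi\in H$ with $\lambda(gy)=\pi\lambda(y)$ and $g(y\cat r)=g(y)\cat\pi r$ for all nodes $y\cat r$.
\end{enumerate}
Both are uniformly definable from the quadruple, and their definition commutes with the action of $\Gamma$.
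\end{lemma}

\begin{proof}
We define $g$ by recursion along each node, starting with $gs=s'$. Each node is declared either \emph{waiting} or \emph{merged via} some $\pi\in H$, and $s$ is waiting. We maintain (1) and
\begin{equation}\label{eq:inv}
Ht(y)\cap\|\rho\|\approx Ht(gy)\cap\|\rho\|.
\end{equation}
If $y$ is merged via $\pi$, then so are its extensions, and $g$ is defined on them by the formula in (3). The class $O$ consists of the merged nodes.

Suppose that $y$ is waiting, and put $y'=gy$. Let $A$ be the class of letters $a$ with $y\cat a\in T_s^\rho$, and define $A'$ likewise for $y'$. We need a bijection from $A$ to $A'$.

First let $\bar e=e(y)\cup e(y')$. For every parameter $d$ with $\pi_d\in H$ and every region $t\subseteq t(y)\cap\pi_d^{-1}t(y')\cap\|\rho\|$, match the letters
\[\tup{\tup{(t,\bar e)},d}\in A\quad\text{and}\quad\tup{\tup{(\pi_dt,\bar e)},d}\in A',\]
and declare the resulting node merged via $\pi_d$. This partial matching is injective and preserves (1) and \eqref{eq:inv}. By \eqref{eq:inv} for $y$ it is nonempty, which ensures (2).

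Let $B\subseteq A$ and $B'\subseteq A'$ consist of the unmatched letters. They give waiting nodes. For $a=\tup{\vec\lambda,d}\in B$ with label $(t,e)$, let $\varphi(a)$ be obtained by appending to $\vec\lambda$ the pair
\[(t(y')\cap Ht,\ e\cup e(y')).\]
By \eqref{eq:frob} and \eqref{eq:inv},
\[H(t(y')\cap Ht)\cap\|\rho\|=Ht(y')\cap\|\rho\|\cap Ht\approx Ht(y)\cap\|\rho\|\cap Ht=Ht\cap\|\rho\|\ne\emptyset.\]
Thus $\varphi(a)\in A'$, and matching $a$ with $\varphi(a)$ preserves \eqref{eq:inv}. It also preserves (1), since $e\cup e(y')\cup e(s)=e\cup e(y)\cup e(s')=e\cup e(s')$. As $\varphi(a)$ contains at least two labels, it lies in $B'$. So $\varphi\colon B\to B'$ is an injection. Define $\varphi'\colon B'\to B$ symmetrically.

Now apply the Schr\"oder-Bernstein construction. Starting from $a\in B$, take preimages under $\varphi'$ and $\varphi$ alternately for as long as possible. This stops, because the sequences of labels get shorter. Match $a$ with $\varphi(a)$ if it stops in $B$, and with $\varphi'^{-1}(a)$ otherwise. This completes the bijection.

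The value $gy$ is determined by a finite computation, so $g$ and $O$ are uniformly definable. Every step commutes with $\Gamma$.
\end{proof}

Suppose in addition that $\gamma\in\Gamma$, and that $\gamma^{-1}s$ and $s'$ are incomparable. Consider the map that is $g\circ\gamma$ on $\gamma^{-1}O$, its inverse on $g[O]$, and the identity on the nodes that have no extension in either class. It is an automorphism of a dense open subclass of $T$, so it induces an involution $\sigma$ of the regular open classes. We call $\sigma$ a \emph{swap}. It exchanges $E=[\gamma^{-1}s,\gamma^{-1}\rho]$ with $E'=[s',\rho]$, and fixes everything disjoint from both.

\begin{lemma}
Every swap is an automorphism of $\BB$.
\end{lemma}

\begin{proof}
Since $E,E'\in\BB$, it suffices to show that $\sigma(c\wedge E)$ and $\sigma(c\wedge E')$ are in $\BB$ for every generator $c$. If $c\wedge E\ne0$, then $\gamma(c\wedge E)=[y,\rho\wedge\alpha]$ for some $y\in T_s^\rho$ and some $e(y)$-guarded $\alpha$. By Lemma \ref{lem:iso}(3) and the $\GG$-invariance of $\|\rho\wedge\alpha\|$, we get $\sigma(c\wedge E)=[gy,\rho\wedge\alpha]$.

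We check that $\rho\wedge\alpha$ is $e(gy)$-guarded. Let $h\sim_{e(gy)}h'$, where $h$ satisfies $\rho\wedge\alpha$. Since $e(s')\subseteq e(gy)$, also $h'$ satisfies $\rho$. As $w_{e(s)}(h)=w_{e(s')}(h)$, Lemma \ref{lem:iso}(1) gives $h[e(y)]\subseteq w_{e(gy)}(h)$. By \eqref{eq:sim}, $h\sim_{e(y)}h'$, so $h'$ satisfies $\alpha$. The argument for $c\wedge E'$ is the same, with $g^{-1}$ in place of $g$.
\end{proof}

Let $\GG^*$ be the group of automorphisms of $\BB$ generated by $\Gamma$ and the swaps. It is parametrized by finite words in the parameters of its generators. Say that $\theta\in\GG^*$ is \emph{plain at $x$ via} $(\pi,\gamma)\in\GG\times\Gamma$ if there is a node $x'$ with $\lambda(x')=\pi\gamma\lambda(x)$ and
\[\theta[x\cat r]=[x'\cat\pi\gamma r]\quad\text{for all nodes }x\cat r.\]
This property passes to extensions of $x$. For a base group $H$, let $\GG^*_H$ consist of those $\theta$ that are plain at densely many nodes via pairs from $H\times\Gamma$. Inverting and composing the displayed equation shows that $\GG^*_H$ is a group. It contains $\Gamma$ and the swaps defined using $H$, and $\GG^*_\GG=\GG^*$.

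The group $\GG^*$ acts on generic branches, and $(\theta\dot X)^{\theta z}=\dot X^z$. If $\theta$ is plain at some $x\subseteq z$ via $(\pi,\gamma)$, then $J_{\theta z}=\pi\gamma J_z$, and so
\begin{equation}\label{eq:move}
G_{\theta z}=\pi G_z,\qquad F_{\theta z}=F_z\circ\gamma^{-1},\qquad\NN_{\theta z}=\NN_z.
\end{equation}

For a set $b\subseteq\BB$, let $\Fix(b)$ be its pointwise stabilizer in $\GG^*$. If $b$ is $\Gamma$-invariant, then $\Gamma$ normalizes $\GG^*_H\cap\Fix(b)$. For finite $e\subseteq\omega$, we thus have a group
\[K_{e,H,b}=\fix(e)\cdot(\GG^*_H\cap\Fix(b)).\]

\begin{definition}\label{def:Sstar}
$\FF^*$ is the normal filter whose base consists of the finite intersections of conjugates of the groups $K_{e,H,b}$, and $\SSS^*=\tup{\PP^*,\GG^*,\FF^*}$.
\end{definition}

This base is parametrized by sets, so $\SSS^*$ is a class symmetric system in $\MM$.

\begin{lemma}\label{lem:strat}
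$\SSS^*$ is stratified.
\end{lemma}

\begin{proof}
The closure $b$ of a set of conditions under $\Gamma$ is a set, and $K_{\emptyset,\GG,b}$ preserves it.
\end{proof}

Let $\Sigma_{x,H}$ be the group of those $\theta\in\GG^*_H$ that fix all conditions disjoint from $[x]$, and that fix $[x,\alpha]$ for all $e(x)$-guarded $\alpha$. Note that $\Sigma_{y,H'}\subseteq\Sigma_{x,H}$ if $y\supseteq x$ and $H'\subseteq H$.

\begin{lemma}\label{lem:large}
Let $K\in\FF^*$, and let $b\subseteq\BB$ be a set.
\begin{enumerate}
\item $\fix(e)\subseteq K$ for some finite $e$.
\item For densely many $x$, there is a base group $H$ with $\Sigma_{x,H}\subseteq K\cap\Fix(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the last sentence of Lemma \ref{lem:iso}, each generator of $\GG^*$ commutes with all elements of some $\fix(e)$. Hence so does each element of $\GG^*$. The groups that contain some $\fix(e)$ are thus closed under conjugation and finite intersection.

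(2) Call a group \emph{large} if it contains some $\Sigma_{x,H}$ for densely many $x$. Large groups are closed under finite intersection. Each $\GG^*_H$ is large, and each $\Fix(b)$ is large by Lemma \ref{lem:exit}. It remains to show that $\theta L\theta^{-1}$ is large if $L$ is. Suppose that $\Sigma_{x,H}\subseteq L$, and that $\theta$ is plain at $x$ via $(\pi,\gamma)$, with $\theta[x]=[x']$. The nodes $x'$ that arise in this way are dense. We have $\theta[x,\alpha]=[x',\gamma\alpha]$ and $e(x')=\gamma[e(x)]$. So for any base group $H'\subseteq\pi H\pi^{-1}$, we get $\theta^{-1}\Sigma_{x',H'}\theta\subseteq\Sigma_{x,H}\subseteq L$.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $x,s\supseteq x_0$ be nodes with $s\not\subseteq x$, let $H$ be a base group, and let $\gamma\in\Gamma$. Let $\rho$ be an $e(s)$-guarded statement with $[s,\rho]\ne0$, and assume:
\begin{enumerate}
\item $\rho$ implies that the variables in $\gamma[e(x)]$ have values in $w_{e(s)}$;
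\item $\rho$ implies that the variables moved by $\gamma$ have values outside $w_{e(x_0)}$;
\item $J_z$ meets $H\gamma t(x)$ for all generic $z\in[s,\rho]$.
\end{enumerate}
Then there is $\sigma\in\Sigma_{x_0,H}$ with $[s,\rho]\le\sigma[x]$. If $\gamma=\id$, then also $F_{\sigma z}=F_z$ for all generic $z$.
\end{lemma}

\begin{proof}
By (3), $H\gamma t(x)$ is dense below each element of $t(s)\cap\|\rho\|$. Being $H$-invariant, it is also dense below each element of $Ht(s)\cap\|\rho\|$. So by \eqref{eq:frob}, the class $t=\gamma t(x)\cap Ht(s)\cap\|\rho\|$ satisfies $Ht\approx Ht(s)\cap\|\rho\|\ne\emptyset$. In particular, it is a region.

Extend $x$ to $x_1$ by a letter with label $(\gamma^{-1}t,\ e(x)\cup\gamma^{-1}[e(s)])$, choosing its tag so that $x_1$ and $s$ are incomparable. By (1), $\tup{\gamma x_1,s,H,\rho}$ is admissible. Together with $\gamma$, it defines a swap $\sigma\in\GG^*_H$ that exchanges $[x_1]$ with $[s,\rho]$ and is the identity elsewhere. Thus $[s,\rho]\le\sigma[x]$.

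For $z\in[s,\rho]$, we have $F_{\sigma z}=F_z\circ\gamma$ by \eqref{eq:move}, and so $F_{\sigma z}\sim_{e(x_0)}F_z$ by (2). As $\sigma$ is an involution, the latter holds for all $z$, whence $\sigma\in\Sigma_{x_0,H}$. The last sentence follows in the same way.
\end{proof}

\section{Combinatorial pretameness}\label{sec:cp}

In this section, we use Separation and Collection in the extensions by $\SSS$ to find predense sets for $\SSS^*$.

\begin{theorem}\label{thm:cp}
$\SSS^*$ is combinatorially pretame.
\end{theorem}

\begin{proof}
Let $c$ be a condition, and let $\tup{D_i\mid i\in I}$ be a set-indexed symmetric sequence of dense classes, as witnessed by $K\in\FF^*$. Let $b$ be the set of conditions that appear hereditarily in the names in $I$. By Lemma \ref{lem:large}(2), there are $x_0$ and $H$ with $[x_0]\le c$ and $\Sigma_{x_0,H}\subseteq K\cap\Fix(b)$. This group fixes every $i\in I$, so it preserves every $D_i$.

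Put $e_0=e(x_0)$. For $i\in I$, let $n_i\in\omega$ be least such that $e_0\subseteq n_i$, and $\fix(n_i)$ fixes $x_0$ and preserves $D_i$. It exists by Lemma \ref{lem:large}(1), applied to $K\cap\sym(i)$.

A \emph{candidate} is a tuple $j=\tup{i,x,p,f}$ such that $i\in I$, $x\supseteq x_0$, $[x]$ is below an element of $D_i$, $(p,f)\in t(x)$, and $n_i\cup e(x)\subseteq\dom f$. Writing $\tup{\cdot,\cdot}^\bullet$ for canonical names of pairs, consider the $H$-invariant $\SSS$-name
\[\dot R=\{\tup{\tup{\check j,\pi(f^\bullet)}^\bullet,\pi p}\mid j=\tup{i,x,p,f}\text{ is a candidate and }\pi\in H\}.\]
The \emph{$w$-trace} of a pair $\tup{j,h}\in\dot R^G$, where $j=\tup{i,x,p,f}$, is $\tup{i,h^w\res n_i}$.

Take a generic branch $z_0\supseteq x_0$, and let $w=w_{e_0}(F_{z_0})$. In $\NN_{z_0}$ there are only set many possible $w$-traces. So by Separation and Collection, $N_{z_0}$ contains a subset of $\dot R^{G_{z_0}}$ with the same $w$-traces as $\dot R^{G_{z_0}}$. This subset is $F_{z_0}(u)$ for some variable $u$. Let $\beta>\omega$ be a limit ordinal above its rank. By the truth lemma, there is $q\in J_{z_0}\cap t(x_0)$ such that for all generic $z$ with $q\in J_z$,
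\begin{equation}\label{eq:trace}
F_z(u)\subseteq\dot R^{G_z}\text{ has rank below $\beta$ and the same $w_{e_0}(F_z)$-traces as }\dot R^{G_z}.
\end{equation}
Extend $x_0$ to a node $s$ by a letter with label $(\cone q,\ e_0\cup\{u\})$ and tag $\beta$.

\begin{claim}
For every $i\in I$ and every generic $z\supseteq s$, there is an $e(s)$-guarded statement $\rho$ with parameters in $V_\beta$ such that $z\in[s,\rho]$ and $[s,\rho]$ is below an element of $D_i$.
\end{claim}

\begin{proof}
Write $F=F_z$ and $w=w_{e_0}(F)$. By genericity, there is a candidate $j'=\tup{i,x',p',f'}$ with $(p',f')\in J_z$. Then $\tup{j',F\res\dom f'}\in\dot R^{G_z}$. By \eqref{eq:trace}, there is $\tup{j,h}\in F(u)$ with $j=\tup{i,x,p,f}\in V_\beta$ and $h^w\res n_i=F^w\res n_i$.

Let $A=\{v<n_i\mid F(v)\in w\}$. Then $h$ and $F$ agree on $A$, and both take values outside $w$ on $n_i\setminus A$. For $v\in\dom f\setminus A$, choose distinct variables $v^*\notin\dom f$ with $F(v^*)=h(v)$. Let $\gamma_1$ be the product of the transpositions $(v\ v^*)$ for $v\in\dom f\setminus n_i$, let $\gamma_2$ be their product for $v\in n_i\setminus A$, and let $\gamma=\gamma_2\gamma_1$. Then $\gamma_1\in\fix(n_i)$ and $(F\circ\gamma)\res\dom f=h$.

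Let $\rho$ be the statement which says of an assignment $k$ that
\[\tup{j,(k\circ\gamma)\res\dom f}\in k(u),\quad\text{and}\quad k(v)\notin w_{e_0}(k)\text{ for all $v$ moved by }\gamma_2.\]
It is satisfied by $F$. Its first conjunct implies that all variables in $\gamma[\dom f]$ have values in $w_{e(s)}(k)$, and is therefore $e(s)$-guarded. Its second conjunct is $e_0$-guarded. So $\rho$ is $e(s)$-guarded.

We apply Lemma \ref{lem:transport} to the nodes $\gamma_1x,s\supseteq x_0$ and the permutation $\gamma_2$. All tags of $\gamma_1x$ lie in $V_\beta$, so $s\not\subseteq\gamma_1x$. Hypothesis (1) holds since $e(x)\subseteq\dom f$, and (2) is part of $\rho$. For (3), let $z'\in[s,\rho]$. By \eqref{eq:trace}, $\tup{j,(F_{z'}\circ\gamma)\res\dom f}\in\dot R^{G_{z'}}$. So there is $\pi\in H$ with $\pi p\in G_{z'}$ and $(\pi\circ f)^{G_{z'}}\subseteq F_{z'}\circ\gamma$. By Lemma \ref{lem:branch}(2), $J_{z'}$ contains $\pi\gamma(p,f)\in H\gamma t(x)$, as required.

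We obtain $\sigma\in\Sigma_{x_0,H}$ with $[s,\rho]\le\sigma\gamma_1[x]$. Since $[x]$ is below an element of $D_i$, and both $\gamma_1$ and $\sigma$ preserve $D_i$, the claim follows.
\end{proof}

There are only set many statements with parameters in $V_\beta$. By Collection in $\MM$, there is $\eta$ such that for all these statements $\rho$ and all $i\in I$, if $[s,\rho]$ is below an element of $D_i$, then it is below an element of $d_i=D_i\cap V_\eta$. By the claim, each $d_i$ is predense below $[s]\le c$.
\end{proof}

\section{Comparing the extensions}\label{sec:same}

We now know that $\SSS^*$ is pretame, by Fact \ref{fact:hps}(1). Let $\NN^*_z$ be the $\SSS^*$-extension given by a generic branch $z$. In this section, we show that $\NN^*_z=\NN_z$ and deduce Theorem \ref{thm:main}.

For a node $x$, variables $u,v$ and an ordinal $\xi$, let $\varepsilon^x_{u,v,\xi}$ be the $e(x)$-guarded statement ``$u\in v\in w_{e(x)}$ and $\rank u=\xi$''. By recursion on $\beta$, define
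\[\dot a^x_{v,\beta}=\{\tup{\dot a^x_{u,\xi},[x,\varepsilon^x_{u,v,\xi}]}\mid u\in\omega,\ \xi<\beta,\ [x,\varepsilon^x_{u,v,\xi}]\ne0\}.\]
Since $\gamma\dot a^x_{v,\beta}=\dot a^{\gamma x}_{\gamma v,\beta}$, each of these names is fixed by some $\fix(e)$. It is then fixed by $K_{e,\GG,b}$ for any $\Gamma$-invariant set $b$ containing the conditions that appear in it. So these are $\SSS^*$-names. By induction on $\beta$, if $x\subseteq z$ and $F_z(v)\in w_{e(x)}(F_z)$, then $(\dot a^x_{v,\beta})^z$ is the set of elements of $F_z(v)$ of rank below $\beta$.

Call $\tup{x,v,\beta}$ \emph{good} if $v\in e(x)$ and $t(x)\subseteq\|\rank v=\beta\|$. In this case $(\dot a^x_{v,\beta})^z=F_z(v)$ for all generic $z\supseteq x$. For any $z$ and $v$, the triple $\tup{x,v,\rank F_z(v)}$ is good for all sufficiently long $x\subseteq z$.

\begin{lemma}\label{lem:sub}
Every set of $\NN_z$ is a set of $\NN^*_z$, and every class of $\NN_z$ is a class of $\NN^*_z$.
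\end{lemma}

\begin{proof}
We have just seen this for sets. Let $\dot X$ be a class $\SSS$-name fixed by a base group $H$. Let $\dot X_0$ consist of the pairs $\tup{\dot a^x_{v,\beta},[x]}$ such that $\tup{x,v,\beta}$ is good and $p\Vdash f(v)\in\dot X$ for all $(p,f)\in t(x)$. Then $\dot X_0^z=\dot X^{G_z}$ for every generic $z$. For $\theta\in\GG^*_H$, \eqref{eq:move} gives $\pi\in H$ with
\[(\theta\dot X_0)^z=\dot X_0^{\theta^{-1}z}=\dot X^{\pi G_z}=\dot X^{G_z}.\]
Hence $\bigcup_{\theta\in\GG^*_H}\theta\dot X_0$ is an $\SSS^*$-name with value $\dot X^{G_z}$.
\end{proof}

\begin{lemma}\label{lem:classes}
If $\dot X$ is an $\SSS^*$-name, then $\dot X^z\cap N_z$ is a class of $\NN_z$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:large}, there are $x_0\subseteq z$, a base group $H$ and a finite $e$ such that $\Sigma_{x_0,H}$ fixes $\dot X$, and $\fix(e)$ fixes both $\dot X$ and $x_0$. Pick $v\notin e$, and put $e'=e\cup\{v\}$. Let $A$ be the class of $x\supseteq x_0$ such that for some $\beta$, the triple $\tup{x,v,\beta}$ is good and $[x]$ forces $\dot a^x_{v,\beta}\in\dot X$ in $\SSS^*$. A generic $z'\supseteq x_0$ meets $A$ iff $F_{z'}(v)\in\dot X^{z'}$. Define an $\SSS$-name by
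\[\dot Y=\{\tup{\pi((f\res e')^\bullet),\pi p}\mid\pi\in H,\ x\in A,\ (p,f)\in t(x),\ e'\subseteq\dom f\}.\]
We claim that for all generic $z'\supseteq x_0$,
\begin{equation}\label{eq:XY}
F_{z'}(v)\in\dot X^{z'}\iff F_{z'}\res e'\in\dot Y^{G_{z'}}.
\end{equation}
For the forward direction, take $x\subseteq z'$ in $A$, a pair $(p,f)\in J_{z'}\cap t(x)$ with $e'\subseteq\dom f$, and $\pi=\id$.

Conversely, let $\pi$, $x$ and $(p,f)$ witness the right side. Since $F_{z'}$ takes each value infinitely often, there is $\gamma\in\fix(e')$ with $(\pi\circ f)^{G_{z'}}\subseteq F_{\gamma z'}$. Replacing $z'$ by $\gamma z'$ changes neither side of \eqref{eq:XY}, so we may assume that $\pi(p,f)\in J_{z'}$. Choose $s\subseteq z'$ longer than $x$, with $t(s)\subseteq\pi t(x)$ and $e(s)\supseteq e(x)$. Lemma \ref{lem:transport}, with the identity permutation and $\rho=\top$, yields $\sigma\in\Sigma_{x_0,H}$ such that $z''=\sigma^{-1}z'$ extends $x$ and $F_{z''}=F_{z'}$. As $x\in A$, we conclude that $F_{z'}(v)\in\dot X^{z''}=\dot X^{z'}$.

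Now let $y\in N_z$. There is $\gamma\in\fix(e)$ with $F_{\gamma z}(v)=y$. Applying \eqref{eq:XY} to $\gamma z$ gives
\[y\in\dot X^z\iff(F_z\res e)\cup\{\tup{v,y}\}\in\dot Y^{G_z}.\]
So the lemma follows from class comprehension in $\NN_z$.
\end{proof}

\begin{lemma}\label{lem:sets}
Every set of $\NN^*_z$ belongs to $N_z$.
\end{lemma}

\begin{proof}
Let $\dot y^z$ be an $\in$-minimal counterexample. Then $\dot y^z\subseteq N_z$, so it is a class of $\NN_z$ by Lemma \ref{lem:classes}. By Separation, it suffices to cover it by a set in $N_z$.

Let $b$ be the set of conditions that appear hereditarily in $\dot y$, and take $x\subseteq z$ as in Lemma \ref{lem:exit}. By Collection in $\MM$, there is a set $B$ of pairs $\tup{c,\rho}$, with domain $b$, such that $\rho$ is $e(x)$-guarded and $c\wedge[x]=[x,\rho]$. Let $w=w_{e(x)}(F_z)$. Since $F_z^w\sim_{e(x)}F_z$, for $\tup{c,\rho}\in B$ we have $z\in c$ iff $F_z^w$ satisfies $\rho$.

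Let $\mathbb C\in N_z$ be the set forcing from Lemma \ref{lem:branch}(3). Working in $N_z$, recursively replace each condition $c$ in $\dot y$ by all $k\in\mathbb C$ that satisfy some $\rho$ with $\tup{c,\rho}\in B$. This gives a $\mathbb C$-name $\dot y'\in N_z$ whose value under $F_z^w$ is $\dot y^z$. By the forcing theorem for set forcing over $N_z$, this value is covered by
\[\{a\in N_z\mid k\Vdash_{\mathbb C}\dot u=\check a\text{ for some }k\in\mathbb C\text{ and }\dot u\in\dom\dot y'\},\]
which is a set in $N_z$ by Replacement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\SSS$ be pretame. Then $\SSS^*$ is stratified and combinatorially pretame by Lemma \ref{lem:strat} and Theorem \ref{thm:cp}. By Lemmas \ref{lem:generic} and \ref{lem:branch}, the $\SSS$-extensions are exactly the $\NN_z$, and the $\SSS^*$-extensions are exactly the $\NN^*_z$. These coincide by Lemmas \ref{lem:sub}--\ref{lem:sets}, which proves (2). If $\SSS$ is tame, then all these models satisfy the powerset axiom, so $\SSS^*$ forces it by Fact \ref{fact:hps}(2).

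Conversely, if (2) holds, then all $\SSS$-extensions satisfy $\GB^-$ by Fact \ref{fact:hps}(1), and $\SSS$ is pretame by Fact \ref{fact:hps}(2).
\end{proof}

\section{Preserving \texorpdfstring{$\GB$}{GB} without forcing relations}\label{sec:norel}

A class forcing that preserves $\GB^-$ is pretame, and hence admits forcing relations. In this section, we show that the analogous implication fails for symmetric systems, a possibility raised in the footnote to \cite[Question 41]{hps}. Our example is a bounded-depth variant of Friedman's forcing from \cite{hklns}, with additional conditions for membership as in \cite{ghhsw}. The use of projections also follows \cite{hklns}.

\begin{theorem}\label{thm:norel}
There is a first-order definable stratified system $\SSS_0$ such that for every countable transitive model $\MM$ of $\GB$:
\begin{enumerate}
\item The only $\SSS_0$-extension of $\MM$ is $\MM$ itself.
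\item If $\SSS_0$ admits forcing relations in $\MM$, then the satisfaction relation of $\tup{M,\in}$ is a class of $\MM$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ be the forest of nonempty finite sequences of natural numbers, and let $U_n$ consist of those of length at most $n$, for $n\ge1$. Let $P_n$ be the class of functions whose domain is a finite downward closed subset of $U_n$. The conditions are $\mathsf 1$, the pairs $(n,p)$ with $p\in P_n$, and symbols $\epsilon_{u,v}$ for distinct comparable $u,v\in U$. Let $(n,q)\le(n,p)$ if $q\supseteq p$, and $(n,p)\le\epsilon_{u,v}$ if $u,v\in\dom p$ and $p(u)\in p(v)$. The group is the automorphism group of $U$, and the filter is generated by the pointwise stabilizers of finite sets. As the group is a set, $\SSS_0$ is stratified.

A fully generic $G$ selects some $n$ and adds $F\colon U_n\to M$. For $u\in U_n$ of length less than $n$, every element of $M$ is $F(u\cat m)$ for infinitely many $m$, and likewise for $u=\emptyset$. Write $\bar F(u)=\tup{F(u\res1),\dots,F(u)}$, and define $\bar p(u)$ similarly.

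For an ordinal $\beta$ and a nonempty sequence $\vec a$ of length at most $n$, define the \emph{type}
\[\tau^n_\beta(\vec a)=\big\langle\{\tup{i,a_i}\mid a_i\in V_\beta\},\ \{\tup{i,k}\mid a_i\in a_k\},\ \{\tau^n_\beta(\vec a\cat c)\mid c\in M\}\big\rangle,\]
where the last component is empty if $\vec a$ has length $n$. For each fixed $n$, this is a definable function of $\beta$ and $\vec a$, and it takes only set many values for each $\beta$.

\medskip

(1) By Lemma \ref{lem:generic}, we only need to consider fully generic $G$. Fix the $n$ that it selects. For $p\in P_n$, let $\pr_\beta(p)=\tup{\tau^n_\beta(\bar p(u))\mid u\in\dom p}$. The range of $\pr_\beta$, ordered by reverse inclusion, is a set forcing. If $\pr_\beta(q)\supseteq\pr_\beta(p)$, then the last components of the types let us extend $p$, one node at a time, to some $q'$ with $\pr_\beta(q')=\pr_\beta(q)$. So $\pr_\beta$ is a projection, and the image of $G$ is generic over $M$.

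For limit $\beta>\omega$, the first two components of the types compute $G\cap V_\beta$ from this image, and hence compute $\dot x^G$ for all names $\dot x\in V_\beta$. The forcing theorem for set forcing thus gives a definable relation $\Phi$ such that for all $y\in M$, all set names $\dot x$, and all generic $G'$ that select $n$,
\[\dot x^{G'}=y\iff\Phi(p,\dot x,y)\text{ for some }(n,p)\in G'.\]

Let $\dot X$ be an $\SSS_0$-name, fixed by the stabilizer of a finite downward closed $e\subseteq U$. Put $p_0=F\res(e\cap U_n)$. If $p\supseteq p_0$ is in $P_n$, then some $\pi$ in this stabilizer has $\pi p\subseteq F$, so that $(n,p)\in\pi^{-1}G$ and $\dot X^{\pi^{-1}G}=\dot X^G$. Hence
\[\dot X^G\cap M=\{y\mid(\exists\tup{\dot x,r}\in\dot X)(\exists p\in P_n)(p\supseteq p_0\wedge(n,p)\le r\wedge\Phi(p,\dot x,y))\}\in\CC.\]
An $\in$-minimal new set would therefore be a class of $\MM$ of bounded rank, which is absurd. So there are no new sets, and consequently no new classes.

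\medskip

(2) For $u\in U_n$, let $\dot\tau^n_u$ be the canonical name for the triple whose components have the names
\[\emptyset,\qquad\{\tup{\tup{i,k}^\vee,\epsilon_{u\res i,u\res k}}\mid1\le i,k\le|u|,\ i\ne k\},\qquad\{\tup{\dot\tau^n_{u\cat m},\mathsf 1}\mid u\cat m\in U_n\}.\]
Then $\pi\dot\tau^n_u=\dot\tau^n_{\pi u}$, so these are $\SSS_0$-names. If $G$ selects $n$, the value of $\dot\tau^n_u$ is $\tau^n_0(\bar F(u))$. If forcing relations exist, then $\tau^n_0(\vec a)$ is thus the unique $y$ such that $(n,p)\Vdash\dot\tau^n_u=\check y$ for some $p$ and $u$ with $\bar p(u)=\vec a$. So $\tup{n,\vec a}\mapsto\tau^n_0(\vec a)$ is a class.

By Extensionality, every formula can be effectively rewritten as a prenex formula without equality. If the latter has $m$ quantifiers, its truth value at $\vec a$ can be computed from the hereditarily finite set $\tau_0^{|\vec a|+m}(\vec a)$. Hence the satisfaction relation is a class.
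\end{proof}

Let $\MM_0$ be $M$ with its parametrically definable classes. By Tarski's theorem, $\SSS_0$ does not admit forcing relations in $\MM_0$, although it is weakly equivalent to the trivial system. So the first clause of Theorem \ref{thm:main}(2) is needed.

\begin{corollary}
Suppose that there is a countable transitive model of $\GB$ with second-order class comprehension. Then no formula $\forall X\,\psi(X,\SSS)$ with $\psi$ first-order is equivalent, in all countable transitive models of $\GB$, to the pretameness of $\SSS$. The same holds for tameness, and both hold even for stratified systems.
\end{corollary}

\begin{proof}
In such a model $\MM$, the system $\SSS_0$ is tame by Fact \ref{fact:hps} and Theorem \ref{thm:norel}(1). It is not pretame in $\MM_0$. But formulas of the given form pass from $\MM$ to $\MM_0$.
\end{proof}

\section{Pretameness of the underlying forcing}\label{sec:clubs}

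If $\PP$ is pretame, then every system based on $\PP$ is combinatorially pretame. In this section, we show that Theorem \ref{thm:main} cannot be strengthened in this direction. We use the club shooting construction by which Gitman, Hamkins and Karagila \cite{ghk}, building on \cite{karagila}, showed that the class club filter need not be $\sigma$-closed.

\begin{theorem}\label{thm:clubs}
Suppose that there is a countable transitive model of $\ZFC$ with an inaccessible cardinal. Then some countable transitive model $\MM$ of Kelley-Morse set theory has a tame system $\SSS$ such that no $\SSS$-extension is contained in a pretame class forcing extension of $\MM$. In particular, $\SSS$ is not weakly equivalent to any system based on a pretame forcing.
\end{theorem}

\begin{proof}
Let $\kappa$ be inaccessible in the given model $W_0$. Add a function $f\colon\kappa\to\omega$ by initial segments, put $W=W_0[f]$, and let $\MM=\tup{V_\kappa^W,\in,V_{\kappa+1}^W}$. For a forcing in $\MM$, genericity over $\MM$ and over $W$ are the same.

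In $W$, let $\mathbb C_n$ consist of the closed bounded subsets of $\kappa$ on which $f$ omits the value $n$, ordered by end-extension. Consider the iteration that adds $f$ and then forces with $\prod_{m<n}\mathbb C_m$. The conditions that specify $f\res(\alpha+1)$ and $n$ closed sets with maximum $\alpha$, for some $\alpha$, form a dense ${<}\kappa$-closed set, since $f$ can always be given the value $n$ at a new top point. Hence each finite product $\prod_{m<n}\mathbb C_m$ preserves $V_\kappa$ and the inaccessibility of $\kappa$ over $W$.

Any two conditions of $\mathbb C_n$ extend to conditions with the same maximum, and exchanging these initial segments gives an automorphism of the Boolean completion. Let $\GG_n$ be the group generated by these $\kappa$ many automorphisms, and let $\PP_n$ be the closure of $\mathbb C_n$ under $\GG_n$. Let $\PP$ and $\GG$ be the finite support products of the $\PP_n$ and of the $\GG_n$. Let $\FF$ be generated by the normal subgroups $H_n$ of automorphisms that are trivial on the first $n$ coordinates. As $\PP$ and $\GG$ have size $\kappa$, we can regard $\SSS=\tup{\PP,\GG,\FF}$ as a system in $\MM$.

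Let $G$ be $\PP$-generic. If $p\res n$ and $q\res n$ are compatible, then some $\pi\in H_n$ makes $\pi p$ compatible with $q$. So if $H_n$ fixes $\dot X$, then $\dot X^G\cap M\in W[G\res n]$. Considering an $\in$-minimal new set shows that $\MM[G]_\SSS$ has no new sets. Conversely, every subset of $M$ in $W[G\res n]$ has a name fixed by $H_n$. Thus $\MM[G]_\SSS$ is the increasing union of the models $\tup{M,\in,V_{\kappa+1}^{W[G\res n]}}$, and it satisfies $\GB$. By Fact \ref{fact:hps} and Lemma \ref{lem:generic}, $\SSS$ is tame.

Suppose that $\MM[G]_\SSS\subseteq\MM[G']$, where $G'$ is generic for a class forcing $\PP'$ of $\MM$. For every $n$, the $\ZFC$ model $W[G']$ then contains a club in $\kappa$ on which $f$ omits $n$. Any sequence of such clubs has empty intersection, so $\kappa$ has cofinality $\omega$ in $W[G']$. But if $\PP'$ is pretame and $\dot h\in W$ names a function from $\omega$ to $\kappa$, then applying pretameness to the classes of conditions deciding $\dot h(k)$, for $k<\omega$, shows that $\dot h$ is forced to be bounded. So $\PP'$ is not pretame.
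\end{proof}

\section{Final remarks and open questions}

The last example also shows that Grigorieff's theorem on recovering the generic filter by forcing \cite{grigorieff} does not extend to class symmetric systems. This answers \cite[Question 43]{hps}.

\begin{observation}
Let $\SSS$ and $G$ be as in the proof of Theorem \ref{thm:clubs}. Then $G$ is not a class of any class forcing extension of $\MM[G]_\SSS$.
\end{observation}

\begin{proof}
Suppose that $G=\dot X^K$, where $K$ is $\mathbb R$-generic over $\MM[G]_\SSS$, and both $\mathbb R$ and $\dot X$ are classes of that model. They lie in some $W[G\res n]$, and $K$ is generic over $W[G\res(n+1)]$. By the product lemma, the $n$th coordinate of $G$ is generic over $W[G\res n][K]$ for an atomless forcing. This is impossible, as $G$ belongs to that model.
\end{proof}

The forcing $\PP^*$ is never pretame, since the tags along a generic branch have unbounded rank. So our construction does not decide the remaining question of \cite{hps}.

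\begin{question}[{\cite[Question 42]{hps}}]
Suppose that a system and its underlying forcing are both tame. Does the system have a stratified weak equivalent whose underlying forcing is tame?
\end{question}

\end{document}
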